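\documentclass[aps,pra,amssymb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rigorous measurement error correction with subexponential overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurement errors on $n$ qubits can be removed by inverting a Markov matrix $\Gamma$, provided that the measurement operators are diagonal and $\Gamma$ is nonsingular. The number of shots then grows exponentially with the mean number $\gamma$ of misread bits. We remove both conditions and the exponential cost. For an {\it arbitrary} detector with $\gamma\le n/4$, including coherent errors, long-range correlations and singular $\Gamma$, any outcome probability can be recovered to accuracy $\eps=e^{-\ell}\ge e^{-cn}$ from $\exp O(\sqrt{\gamma\ell}+\ell)$ shots. The protocol uses random Pauli gates, random qubit permutations and one idle qubit. For local crosstalk of total rate $G$, the overhead falls to $\exp O(G^{1/3}\ell^{2/3})$, and no added gates are needed if the crosstalk is classical. Both exponents are optimal. We apply the method to the fidelity of bounded-degree graph states.
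\end{abstract}

\maketitle

\section{Introduction}

The usual way to remove readout errors from a measured probability distribution is to multiply it by the inverse of a stochastic matrix $\Gamma$. Geller \cite{Geller20}, and independently Maciejewski {\it et al.} \cite{MZO}, justified this when the noisy measurement operators are diagonal and $\Gamma$ can be learned and inverted. The technique has since been extended to correlated errors \cite{Geller21,Bravyi,Nation,Guo} and, by twirling, to nondiagonal measurements \cite{TREX,Smith,Tang}. For correlated errors and arbitrary states, the best guarantee we know is that of Bravyi {\it et al.} \cite{Bravyi}, whose sampling overhead is exponential in the mean number $\gamma$ of misread bits. This cost persists in recent work on state learning and fidelity estimation \cite{Lee,Martiel}. Is it necessary? And can anything be guaranteed for a detector that obeys no model, and whose $\Gamma$ may be singular?

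The first question has been answered for independent bit flips, where the task is called population recovery \cite{DRWY}. Polyanskiy, Suresh and Wu \cite{PSW} and De, O'Donnell and Servedio \cite{DOS} showed that the cost at fixed accuracy is $\exp\Theta(\gamma^{1/3})$. O'Donnell and Sharma \cite{OS}, building on \cite{FO}, obtained this scaling for Pauli channel estimation with independent depolarizing errors in preparation and measurement. These arguments use a generating function that factorizes over qubits, which crosstalk destroys.

We treat correlated errors in two settings (Table \ref{summary}). First we prove that the exponent $1/3$ survives local crosstalk, whether state-dependent or coherent (Theorems \ref{coherent} and \ref{local}). Second we prove that {\it every} detector with $\gamma\le n/4$ can be corrected with exponent $1/2$, and that some detectors require this (Theorems \ref{universal} and \ref{lower}). We then return to the example that motivated \cite{Geller20}, the fidelity of a cluster state (Theorem \ref{graph}).

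\begin{table}[htb]
\caption{Logarithm of the number of shots needed at a fixed small additive error. The total rate $G$ is given in Definition \ref{localDef}. It is $O(\gamma)$ for the weak-noise model of \cite{Bravyi}. The last row assumes a constant error rate per qubit.}
\begin{tabular}{|l|c|c|}
\hline
Setting & Earlier work & This work \\
\hline
Independent flips & $\Theta(\gamma^{1/3})$ \cite{PSW,DOS} & \\
Local classical crosstalk & $O(G)$ \cite{Bravyi} & $\Theta(G^{1/3})$ \\
Local coherent crosstalk & $O(G)$, by twirling and inversion \cite{TREX} & $\Theta(G^{1/3})$ \\
Arbitrary detector & inversion may be impossible & $\Theta(\gamma^{1/2})$ \\
Graph-state fidelity, local crosstalk & $O(n)$ \cite{Bravyi} & $O(n^{1/3})$ \\
\hline
\end{tabular}
\label{summary}
\end{table}

\section{Measurement models}

A detector is a positive operator-valued measure (POVM) $\{E_y\}$ with $y\in\{0,1\}^n$. Given copies of an arbitrary state $\rho$, we want the ideal probabilities $p(x)=\langle x|\rho|x\rangle$ to additive error $\eps\le\frac12$. Let $\ell=\ln(1/\eps)$ and
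\begin{equation}
\Gamma(y|x)=\langle x|E_y|x\rangle,\qquad
\gamma=2^{-n}\sum_{x,y}|x\oplus y|\;\Gamma(y|x),
\end{equation}
where $|\cdot|$ is the Hamming weight. We call $\gamma$ the mean error number. If every $E_y$ is diagonal, which is the {\it biased measurement model} of \cite{Geller20}, the observed distribution is $\Gamma p$. We identify strings with subsets of qubits and write $\chi_S(x)=(-1)^{|S\cap x|}$. Added single-qubit gates and permutations are assumed to be ideal.

\subsection{Arbitrary detectors}

A {\it Pauli twirl} applies $X^uZ^v$ before the measurement, with $u,v\in\{0,1\}^n$ uniformly random, and adds $u$ to the outcome. A {\it full twirl} first applies a uniformly random qubit permutation, which is undone on the outcome. The following is standard \cite{TREX,Smith,Tang,Emerson}.

\begin{lem}[Twirling]
\label{twirl}
After a Pauli twirl, any detector is equivalent to ideal measurement followed by $x\mapsto x\oplus e$, where $e$ is independent of $x$ and $\mathbb E|e|=\gamma$. The twirled matrix satisfies $\Gamma^{\sf T}\chi_S=\lambda_S\chi_S$ with $\lambda_S=\mathbb E\chi_S(e)$. After a full twirl the same holds with a permutation-invariant $e$, so that $\lambda_S=\lambda_{|S|}$.
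\end{lem}

\begin{proof}
Averaging over $v$ deletes the off-diagonal elements of each $E_y$. Averaging over $u$ replaces $\Gamma(y|x)$ by $\mu(x\oplus y)$, where $\mu(e)=2^{-n}\sum_u\Gamma(u\oplus e|u)$ has mean weight $\gamma$. The permutation symmetrizes $\mu$. Finally, $\chi_S(x\oplus e)=\chi_S(x)\chi_S(e)$.
\end{proof}

\subsection{Local Markov models}

For a complex function $f=\sum_Sf_S\chi_S$ and $\kappa\ge0$, define
\begin{equation}
|f|_\kappa=\sum_S|f_S|e^{\kappa|S|},\qquad
|f|_{\kappa,j}=\sum_{S\ni j}|f_S|e^{\kappa|S|},\qquad
\|f\|_\kappa=\max_j|f|_{\kappa,j}.
\end{equation}
Clearly $\max|f|\le|f|_\kappa$. Because $\chi_S\chi_{S'}=\chi_{S\oplus S'}$, we also have
\begin{align}
|fg|_\kappa&\le|f|_\kappa|g|_\kappa, &
|fg|_{\kappa,j}&\le|f|_{\kappa,j}|g|_\kappa+|f|_\kappa|g|_{\kappa,j},\nonumber\\
|e^f-1|_\kappa&\le e^{|f|_\kappa}-1, &
|e^f-1|_{\kappa,j}&\le|f|_{\kappa,j}\,e^{|f|_\kappa}.
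\label{algebra}
\end{align}

\begin{definition}
\label{localDef}
We call $\Gamma$ a local Markov model with parameter $\kappa>0$ if $\Gamma^{\sf T}=e^L$, where
\begin{equation}
Lf=\sum_ar_a\,D_af,\qquad (D_af)(x)=f(x\oplus e_a)-f(x).
\end{equation}
Each move $a$ has a nonempty support $A_a\supseteq e_a$ and a real rate $r_a(x)$, possibly negative, that depends only on the bits in $A_a$. The numbers $G_a=|r_a|_\kappa\,e^{|A_a|/10}$ must satisfy
\begin{equation}
\sum_{a:\,j\in A_a}G_a\le\frac\kappa2\quad\text{for every qubit }j.
\label{weak}
\end{equation}
The total rate is $G=\sum_aG_a\le\kappa n/2$.
\end{definition}

No lattice geometry is assumed. State-independent flips of bounded size qualify at any bounded rate per qubit, because $\kappa$ can then be taken large.

The model of \cite{Bravyi} has one- and two-qubit moves, with $r_a$ equal to a constant $c_a\ge0$ times the indicator of a pattern on $A_a$. For $\kappa=\ln2$ we get $G_a\le\frac94e^{1/5}c_a<2.75\,c_a$. Hence (\ref{weak}) holds if the rates touching each qubit sum to at most $1/8$, as they do for any tensor product of the five matrices reported in \cite{Geller20}.

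In this case $G\le15\gamma$. To see this, give each move a Poisson clock of rate $c_a$ and start from a uniformly random string. With probability at least $c_ae^{-1/4}/4$, the pattern of $a$ matches, its clock rings once, and no other clock touching $A_a$ rings. Each such event leaves a different bit wrong, so $\gamma\ge\frac14e^{-1/4}\sum_ac_a$.

\subsection{Coherent errors}

Definition \ref{localDef} also covers tilted measurement frames and coherent crosstalk. To show this we use a form of the cluster expansion. Consider finitely many items $a$ with supports $A_a$. For a set $B$ of items write $A_B=\bigcup_{a\in B}A_a$, and call $B$ connected if the intersection graph of its supports is connected.

\begin{lem}[Cluster expansion]
\label{cluster}
Let $z_a\ge0$ and $\eta_a=z_ae^{|A_a|}$, and suppose that $\sum_{a:\,j\in A_a}\eta_a\le\frac14$ for all $j$. Let $w(\emptyset)=1$, $|w(B)|\le z_B:=\prod_{a\in B}z_a$, and $w(B\cup B')=w(B)w(B')$ whenever $A_B\cap A_{B'}=\emptyset$. Then
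\begin{equation}
\sum_Bw(B)=\exp\sum_{\cal C}c_{\cal C}\prod_{B\in{\cal C}}w(B).
\label{clusterSum}
\end{equation}
Here $\cal C$ runs over finite lists of connected sets, and the $c_{\cal C}$ are real and independent of $w$. With $A_{\cal C}=\bigcup_{B\in\cal C}A_B$, every item $a$ satisfies
\begin{equation}
\sum_{{\cal C}\ {\rm involving}\ a}|c_{\cal C}|\,e^{|A_{\cal C}|/2}\prod_{B\in{\cal C}}z_B\le\eta_a.
\label{clusterBound}
\end{equation}
\end{lem}

\begin{proof}
The left side of (\ref{clusterSum}) is the partition function of a polymer gas. Its polymers are the connected sets, and two are incompatible when their supports meet. We use the Koteck\'y--Preiss theorem \cite{KP} in the form of Theorem 5.4 of \cite{FV}. It states that if $|w|\le\bar w$, and $\sum\bar w(B')e^{\alpha(B')}\le\alpha(B)$ with the sum over $B'$ incompatible with $B$, then (\ref{clusterSum}) holds and $\sum_{{\cal C}\ni B}|c_{\cal C}|\prod_{B'\in\cal C}\bar w(B')\le\bar w(B)e^{\alpha(B)}$.

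Take $\bar w(B)=z_Be^{|A_B|/2}$ and $\alpha(B)=|A_B|/4$, and let $v_a=z_ae^{3|A_a|/4}$. Both the hypothesis and (\ref{clusterBound}) follow from
\begin{equation}
\sum_{B\ni a\ {\rm connected}}\ \prod_{a'\in B}v_{a'}\le\eta_a .
\end{equation}
We prove this by induction on an upper limit for $|B|$. Removing $a$ from $B$ leaves distinct connected sets, each containing an item whose support meets $A_a$. The sum is therefore at most $v_a\exp\big(\sum_{j\in A_a}\sum_{a':\,j\in A_{a'}}\eta_{a'}\big)\le v_ae^{|A_a|/4}=\eta_a$.
\end{proof}

\begin{thm}[Coherent errors]
\label{coherent}
Let $E_y={\cal N}^\dagger(|y\rangle\langle y|)$, where the channel $\cal N$ is generated by a sum of Lindbladians ${\cal L}_a(t)$ with supports $A_a$. Hamiltonian terms are allowed. Let $z_a=\exp\big(\int\|{\cal L}_a(t)\|_\diamond\,dt\big)-1$ satisfy the hypothesis of Lemma \ref{cluster}. Then the Pauli-twirled detector is a local Markov model with $\kappa=\frac12$ and $G\le\sum_a\eta_a$.
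\end{thm}

\begin{proof}
Lemma \ref{twirl} gives $\lambda_S=2^{-n}\Tr[Z^S{\cal N}(Z^S)]$. Expand $\cal N$ in its Dyson series, and let $w_S(B)$ be the contribution of the terms in which exactly the generators in $B$ occur. Then $\lambda_S=\sum_Bw_S(B)$, and bounding each generator by its diamond norm gives $|w_S(B)|\le z_B$. The weight is real, depends only on $S\cap A_B$, and factorizes over disjoint supports. Also $w_\emptyset(B)=0$ for nonempty $B$, because each ${\cal L}_a$ has traceless output.

By Lemma \ref{cluster}, $\ln\lambda_S=\sum_{\cal C}\psi_{\cal C}(S)$. Each $\psi_{\cal C}$ depends only on $S\cap A_{\cal C}$, vanishes at $S=\emptyset$, and is bounded by $|c_{\cal C}|\prod_{B\in\cal C}z_B$. Fourier expansion in $S$, with the Parseval and Cauchy--Schwarz relations, gives
\begin{equation}
\psi_{\cal C}(S)=\sum_{e\subseteq A_{\cal C}}r_{{\cal C},e}\,[\chi_S(e)-1],\qquad
\sum_e|r_{{\cal C},e}|\le2^{|A_{\cal C}|/2}\max|\psi_{\cal C}|.
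\end{equation}
For each pair $({\cal C},e)$, let $L$ have a move with support $A_{\cal C}$ that flips $e$ at the constant rate $r_{{\cal C},e}$. Then $L\chi_S=(\ln\lambda_S)\chi_S$, so $e^L=\Gamma^{\sf T}$. Since $\sqrt2\,e^{1/10}<e^{1/2}$, the bound (\ref{clusterBound}) gives both (\ref{weak}) and $G\le\sum_a\eta_a$.
\end{proof}

\section{Exact versus approximate inversion}

Exact inversion estimates $p(x)$ by averaging $\Gamma^{-1}(x|y)$ over the observed strings $y$. For independent flips of probability $q<\frac12$ and input $|x\rangle$, the second moment of this quantity is
\begin{equation}
\left[1+\frac{q(1-q)}{(1-2q)^2}\right]^n\ge2^\gamma .
\end{equation}
We instead average a function $g(y)$ such that $\Gamma^{\sf T}g$ is uniformly within $b$ of the indicator $\delta_x$. The function may also depend on a random number drawn for each shot, in which case $\Gamma^{\sf T}g$ is averaged over it. By Hoeffding's inequality, the average $p_{\rm corr}(x)$ over $N$ shots satisfies
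\begin{equation}
|p_{\rm corr}(x)-p(x)|\le b+\max|g|\,\sqrt{2\ln(2/\delta)/N}
\label{hoeffding}
\end{equation}
with probability at least $1-\delta$, for every $\rho$. The same shots serve every $x$, so correcting all $2^n$ probabilities at once costs only a further factor $O(n)$.

No such saving is possible for all bounded observables. The uniform distributions on even and odd strings have opposite parity, but are only $(1-2q)^n$ apart in total variation after independent flips.

\section{Measurement error correction}

\subsection{Local $\Gamma$}

The inverse $e^{-L}$ can have norm $e^{\Omega(G)}$. The key fact is that it amplifies a slowly varying phase far less.

\begin{lem}[Inversion of a phase]
\label{phase}
Let $L$ be as in Definition \ref{localDef}. Let $F^\theta$ be a function on $\{0,1\}^n$ that is analytic in $\theta$ on the complex disk $|\theta|<\theta_*$, with $\|F^\theta\|_\kappa\le e^{-10\kappa}/40$ there. Suppose that $F^0=0$, and that $F^{-\theta}=\overline{F^\theta}$ for real $\theta$. Then
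\begin{equation}
e^{-L}e^{F^\theta}=e^{F^\theta+R^\theta},
\end{equation}
where $|R^\theta(y)|\le G$ on the disk, and $|{\rm Re}\,R^\theta(y)|\le G\theta^2/\theta_*^2$ for real $\theta$ in it.
\end{lem}

\begin{proof}
Consider the finite-dimensional differential equation
\begin{equation}
\dot F_t=-\sum_ar_a\,(e^{D_aF_t}-1),\qquad F_0=F^\theta.
\label{flow}
\end{equation}
While a solution exists, $\frac d{dt}e^{F_t}=-Le^{F_t}$, so $e^{F_t}=e^{-tL}e^{F^\theta}$. Put $\kappa_t=\kappa(1-t)$ and $\phi(t)=\|F_t\|_{\kappa_t}$. Work on an initial subinterval of $[0,1]$ on which $\phi\le1/20$.

The operator $D_a$ multiplies $\chi_S$ by $-2$ or $0$, and by $0$ if $S$ misses $A_a$. Thus $|D_aF_t|_{\kappa_t}\le2|A_a|\phi\le|A_a|/10$. From (\ref{algebra}) and convexity of the exponential,
\begin{align}
|e^{D_aF_t}-1|_{\kappa_t}&\le20\,\phi\,e^{|A_a|/10},\label{first}\\
|e^{D_aF_t}-1|_{\kappa_t,j}&\le2e^{|A_a|/10}\sum_{S\ni j,\ S\cap A_a\ne\emptyset}|F_{t,S}|\,e^{\kappa_t|S|}.
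\end{align}
Now $|r_a|_{\kappa_t,j}$ vanishes unless $j\in A_a$. By (\ref{weak}), the $G_a$ of the moves meeting a set $S$ sum to at most $\kappa|S|/2$. The product rule in (\ref{algebra}) therefore gives
\begin{equation}
|\dot F_t|_{\kappa_t,j}\le10\kappa\,\phi+\kappa\sum_{S\ni j}|S|\,|F_{t,S}|\,e^{\kappa_t|S|}.
\end{equation}
When we differentiate $|F_t|_{\kappa_t,j}$, the decrease of $\kappa_t$ cancels the last term. Hence $\frac d{dt}|F_t|_{\kappa_t,j}\le10\kappa\phi$ almost everywhere, and Gronwall's inequality gives $\phi(t)\le e^{10\kappa}\phi(0)\le1/40$. So $\phi$ never reaches $1/20$. By (\ref{first}), $|\dot F_t(y)|\le G$. The solution therefore extends to $t=1$, and $R^\theta=F_1-F^\theta$ is bounded by $G$.

The right side of (\ref{flow}) is entire in $F_t$, so $R^\theta(y)$ is analytic in $\theta$. We have $R^0=0$. Because the rates are real, $R^{-\theta}=\overline{R^\theta}$ for real $\theta$. The even function $\frac12[R^\theta(y)+R^{-\theta}(y)]$ thus equals ${\rm Re}\,R^\theta(y)$ on the real axis, has a double zero at the origin, and is bounded by $G$. The Schwarz lemma completes the proof.
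\end{proof}

\begin{thm}[Local correction]
\label{local}
Let a biased or Pauli-twirled detector be described by a known local Markov model. For any $\rho$ and $x$, classical processing of
\begin{equation}
N=\left\lceil C\eps^{-2}\exp\big(C\,G^{1/3}\ell^{2/3}\big)\ln(2/\delta)\right\rceil
\end{equation}
shots gives $p(x)$ to within $\eps$ with probability at least $1-\delta$. The constant $C$ depends only on $\kappa$.
\end{thm}

\begin{proof}
Let $H(x')=|x'\oplus x|$ and $u_\theta=e^{-L}e^{i\theta H}$, so that $\Gamma^{\sf T}u_\theta=e^{i\theta H}$. Since $\|H\|_\kappa=e^\kappa/2$, Lemma \ref{phase} applies to $F^\theta=i\theta H$ with $\theta_*=e^{-11\kappa}/20$. For $|\theta|\ge\theta_*$ we use the fact that $L$ has norm at most $2G$ on bounded functions. Together these give
\begin{equation}
\max|u_\theta|\le\exp(2G\theta^2/\theta_*^2)\quad\text{for all real }\theta.
\label{gaussian}
\end{equation}

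Next we build $\delta_x$ from small angles. Fix $\theta_0\in(0,\pi]$ and let $\ell_0=\ln(2/\eps)\le2\ell$. Let $\psi(\theta)=\ell_0(\pi/\theta_0-1)$ for $|\theta|\le\theta_0$, and $\psi(\theta)=-\ell_0$ on the rest of the circle. This function has mean zero, so
\begin{equation}
\Phi(z)=\exp\int_{-\pi}^\pi\frac{e^{i\theta}+z}{e^{i\theta}-z}\,\psi(\theta)\,\frac{d\theta}{2\pi}
\end{equation}
satisfies $\Phi(0)=1$. It is bounded and analytic in the unit disk, with $|\Phi(e^{i\theta})|=e^{\psi(\theta)}$ almost everywhere. For an integer $w\ge0$, the mean of $z^w\Phi(z)$ over the circle is $\delta_{w,0}$. Dropping the part where $|\Phi|=\eps/2$ leaves
\begin{equation}
\left|\int_{-\theta_0}^{\theta_0}\Phi(e^{i\theta})\,e^{iw\theta}\,\frac{d\theta}{2\pi}-\delta_{w,0}\right|\le\frac\eps2 .
\label{arc}
\end{equation}

For each shot, draw $\theta$ uniformly from $[-\theta_0,\theta_0]$ and use
\begin{equation}
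g(y)=\frac{\theta_0}\pi\,{\rm Re}\big[\Phi(e^{i\theta})\,u_\theta(y)\big].
\label{estimator}
\end{equation}
By (\ref{arc}) the bias is at most $\eps/2$. By (\ref{gaussian}),
\begin{equation}
\ln\max|g|\le\ell_0(\pi/\theta_0-1)+2G\theta_0^2/\theta_*^2 .
\end{equation}
The choice $\theta_0=\pi\min\{1,(\ell/G)^{1/3}\}$ makes this $O(G^{1/3}\ell^{2/3})$, and (\ref{hoeffding}) applies.
\end{proof}

The proof works for any nonnegative integer-valued $H$ with bounded $\|H\|_\kappa$, and so also gives marginals. The strings of large probability can then be listed by extending prefixes one bit at a time \cite{DRWY}.

The classical cost is also subexponential. Suppose there are ${\rm poly}(n)$ moves of bounded size, and (\ref{weak}) holds with a constant factor $\beta>1$ to spare. The bound on $|R^\theta|$ used only absolute values of rates. On replacing $L$ by $zL$, the function $R^\theta(y)$ is therefore analytic and bounded by $\beta G$ for $|z|<\beta$. As in Barvinok's method \cite{Barvinok}, its Taylor polynomial of order $O(\log N)$ is accurate enough at $z=1$. The coefficients follow from the values $(L^ke^{i\theta H})(y)$, each a sum of $n^{O(k)}$ terms. If $\theta_0\ge\theta_*$ then $G=O(\ell)$, and the series for $e^{-L}$ can be truncated directly. The total time is $N^{O(\log n)}$.

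\subsection{Arbitrary $\Gamma$}

We now drop all structure. The matrix $\Gamma$ may be singular even after a full twirl: one dead readout line already gives $\lambda_n=0$. However, the mean error number alone controls the even eigenvalues of low order.

\begin{lem}[Even eigenvalues]
\label{even}
For any fully twirled detector with mean error number at most $\gamma\le n/4$, and any even $k\le n/48$,
\begin{equation}
\lambda_k\ge\tfrac12\exp(-12\gamma k/n).
\label{eigen}
\end{equation}
\end{lem}

\begin{proof}
Assume $k\ge2$. Let $s=1-2|e|/n$, and let ${\cal K}_k(s)$ be the average of $\chi_S(e)$ over $|S|=k$, so that $\lambda_k=\mathbb E\,{\cal K}_k(s)$. Since $s$ is the average of the $\chi_{\{i\}}(e)$, these normalized Krawtchouk polynomials obey
\begin{equation}
s\,{\cal K}_j=(j/n)\,{\cal K}_{j-1}+(1-j/n)\,{\cal K}_{j+1},\qquad{\cal K}_j(1)=1.
\end{equation}
The zeros of ${\cal K}_k$ are thus the eigenvalues of a symmetric tridiagonal matrix with zero diagonal and off-diagonal entries at most $\sqrt{k/n}$. They come in real pairs $\pm s_i$ with $s_i^2\le4k/n\le1/12$, and
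\begin{equation}
{\cal K}_k(s)=\prod_{i=1}^{k/2}\frac{s^2-s_i^2}{1-s_i^2}.
\end{equation}
For $1/12\le s^2\le1$ each factor is at least $(12s^2-1)/11$. For $s^2<1/12$ each has modulus at most $1/11$. Hence on $[-1,1]$
\begin{equation}
{\cal K}_k(s)\ge\left[\frac{\max(12s^2-1,0)}{11}\right]^{k/2}-11^{-k/2}.
\end{equation}
The right side is convex, and nondecreasing for $s\ge0$. Also $\mathbb Es\ge\bar s:=1-2\gamma/n\ge\frac12$, so $12\bar s^2-1\ge2$. Jensen's inequality gives $\lambda_k\ge\frac12[(12\bar s^2-1)/11]^{k/2}$. Finally, $11/(12\bar s^2-1)\le1+6(1-\bar s^2)\le1+24\gamma/n$.
\end{proof}

Even characters cannot distinguish $x$ from its complement $\bar x$. One idle qubit removes this ambiguity.

\begin{thm}[Universal correction]
\label{universal}
There are absolute constants $c,C>0$ with the following property. Let $\{E_y\}$ be any POVM with mean error number at most $\gamma\le n/4$, and let $\ell\le cn$. For any $\rho$ and $x$,
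\begin{equation}
N=\left\lceil\exp\big(C\sqrt{\gamma\ell}+C\ell\big)\ln(2/\delta)\right\rceil
\end{equation}
fully twirled shots give $p(x)+p(\bar x)$ to within $\eps$ with probability at least $1-\delta$. If one of the qubits is left in $|0\rangle$, this gives any outcome probability of the other $n-1$. Apart from the bound $\gamma$, the POVM may be unknown if $O(N\log n)$ calibration shots on $|0\cdots0\rangle$ are available.
\end{thm}

\begin{proof}
Let $\ell_1=\lceil\ln(12/\eps)\rceil$, $m=\max\{\lceil\gamma\rceil,672^2\ell_1\}$ and $D=7\sqrt{m\ell_1}$. Then $D=O(\sqrt{\gamma\ell}+\ell)$, and $m\le n$ if $c$ is small enough.

We first recall a polynomial that approximates the AND function \cite{KLS,BCWZ,Sherstov}. Let ${\sf T}_d$ be the Chebyshev polynomial, $d_0=\lceil2\sqrt{m\ell_1}\rceil$ and $d_j=\lceil\sqrt{m/j}\rceil$ for $j\ge1$. Define
\begin{equation}
Q(w)=\frac{{\sf T}_{d_0}\big(1+\frac{\ell_1-w}m\big)}{{\sf T}_{d_0}\big(1+\frac{\ell_1}m\big)}\,
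\prod_{j=1}^{\ell_1}{\sf T}_{d_j}\!\left(1-\frac wj\Big[1-\cos\frac\pi{2d_j}\Big]\right).
\end{equation}
Its degree is at most $3\sqrt{m\ell_1}+4\sqrt{m\ell_1}=D$. Every factor equals $1$ at $w=0$ and has modulus at most $1$ on $[0,m]$. The $j$th factor of the product vanishes at $w=j$. For $w\in[\ell_1,m]$ the first factor has modulus at most $2e^{-\ell_1}$, because ${\sf T}_d(1+t)\ge\frac122^{d\sqrt t}$ for $t\in[0,1]$. So $|Q(w)|\le\eps/6$ for $w=1,\dots,m$.

Split the qubits into $m$ nonempty blocks of size at most $2n/m$. Let $u(x')$ be the fraction of blocks on which $x'$ agrees with $x$, and let $h=Q(m(1-u))$. Then $|h-\delta_x|\le\eps/6$, and $h_S=0$ unless
\begin{equation}
|S|\le2nD/m\le n/48.
\end{equation}
The indicator of agreement on a block has $|\cdot|_0$ norm $1$, so $|2u-1|_0\le3$. The Chebyshev recurrence then gives $|{\sf T}_j(2u-1)|_0\le7^j$. Since $|Q|\le1$ on $[0,m]$, we can write $h=\sum_{j\le D}a_j{\sf T}_j(2u-1)$ with $|a_j|\le2$. Therefore $|h|_0\le3\cdot7^D$.

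Now take
\begin{equation}
g=2\sum_{|S|\ {\rm even}}\frac{h_S}{\lambda_{|S|}}\,\chi_S,
\label{gUniversal}
\end{equation}
where the sum is over sets with $h_S\ne0$. By Lemma \ref{even} and $m\ge\gamma$, every denominator is at least $\frac12e^{-24D}$, so $\max|g|\le12(7e^{24})^D$. By Lemma \ref{twirl}, $(\Gamma^{\sf T}g)(x')=h(x')+h(\overline{x'})$, which is within $\eps/3$ of $\delta_x+\delta_{\bar x}$.

On the input $|0\cdots0\rangle$, the variable ${\cal K}_k(1-2|y|/n)\in[-1,1]$ has mean $\lambda_k$. Estimate the required $\lambda_k$ to accuracy $\eps(7e^{24})^{-D}/72$ and use the estimates in (\ref{gUniversal}). This at most doubles the bound on $\max|g|$ and adds at most $\eps/3$ to the bias. Hoeffding's inequality, applied to the calibration and to the data, gives the stated shot counts.
\end{proof}

Averaging $g$ over permutations about $x$ makes it a function of $|y\oplus x|$, without increasing its bias or its maximum. As in \cite{PSW}, the best such function can be found, together with its bias, by a linear program with $O(n)$ variables.

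The permutations cannot be omitted in general, because a qubit that always meets a dead readout line is never seen. They can be omitted, along with the idle qubit, if the Pauli-twirled $\lambda_S$ obey (\ref{eigen}) with $k=|S|$ for all $|S|\le n/48$. One then uses $g=\sum_Sh_S\chi_S/\lambda_S$. An example is a detector whose flips are independent, with probability at most $\gamma/n$, conditional on an arbitrary fluctuating environment.

\subsection{Optimality}

For independent flips of probability $q$, with $\ell/n\le2q\le\frac12$ and $\eps$ small enough, every estimator of $p(x)$ needs $\exp\Omega((nq)^{1/3}\ell^{2/3})$ samples (Theorem 1.1 of \cite{DOS}; see also \cite{PSW}). This is a local Markov model with $G=\Theta(nq)$, so the exponent in Theorem \ref{local} cannot be improved. The larger exponent of Theorem \ref{universal} is forced by a common error rate that fluctuates from shot to shot.

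\begin{thm}[Lower bound]
\label{lower}
Let $n\ge2$, $\ell\ge6$ and $\gamma\ge5\ell$. There is a biased measurement model, with invertible $\Gamma$ and mean error number at most $\gamma$, for which the following holds. Suppose a protocol estimates $p(0\cdots0)$ to within $\eps$ with probability at least $2/3$, for all states whose last qubit is $|0\rangle$. Then it needs
\begin{equation}
N\ge\tfrac1{17}\exp\big(\sqrt{\gamma\ell}/76\big)
\end{equation}
shots, even if it knows the detector and chooses single-qubit gates and permutations adaptively.
\end{thm}

\begin{proof}
Set
\begin{equation}
t_0=\frac{2\gamma}{e^2n},\qquad\omega=\frac{(n-1)t_0}8\ge\frac\gamma{60},\qquad
\ell_2=\lfloor\ell/6\rfloor\ge\frac\ell{12},\qquad K=\big\lfloor\sqrt{\omega\ell_2/8}\big\rfloor.
\end{equation}
Then $K\ge\sqrt{\gamma\ell}/76-1$. The claim is trivial if $K=0$, so assume $K\ge1$.

{\it The detector.} Let $\tau$ be a sum of $K$ independent variables uniform on $[0,s]$, where $s=2e^2t_0/K$. Let the channel $\cal D$ draw $\tau$ and then depolarize every qubit, shrinking its Bloch vector by $e^{-\tau}$. The detector is $\cal D$ followed by ideal measurement. It is diagonal, its eigenvalues $\mathbb Ee^{-k\tau}$ are positive, and its mean error number is at most $n\,\mathbb E\tau/2=\gamma$. The channel commutes with single-qubit unitaries and permutations, so any protocol is a measurement on ${\cal D}(\rho)^{\otimes N}$.

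{\it The states.} Let $V(\varphi)$ be the de la Vall\'ee Poussin kernel. Its Fourier coefficients $V_j$ lie in $[0,1]$, equal $1$ for $|j|\le K$ and vanish for $|j|\ge2K$, and $\int|V|\,d\varphi/2\pi\le3$. Let $\nu$ be the image of the signed measure $\delta_0-V\,d\varphi/2\pi$ under $t=t_0(1-\cos\varphi)/2$. It is supported on $[0,t_0]$, has total variation $\|\nu\|\le4$, and annihilates polynomials of degree at most $K$. Its positive and negative parts $\nu_\pm$ have equal mass $m_0\le2$.

Let $P_t$ be the distribution of $n-1$ independent bits, each equal to $1$ with probability $(1-e^{-t})/2$. Let $\rho_\pm$ be the diagonal states with last qubit $|0\rangle$ and with the other bits distributed as
\begin{equation}
p_\pm=\tfrac12\int P_t\,d\nu_\pm(t)+(1-m_0/2)P_0 .
\end{equation}

{\it The ideal probabilities differ.} We have $P_t(0)=\mathbb Ee^{-Mt}=\mathbb Ee^{iJ\varphi}$. Here $M$ is binomial with parameters $n-1$ and $\frac12$, and given $M$, the integer $J$ is the difference of two independent Poisson variables of mean $Mt_0/4$. Thus
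\begin{equation}
p_+(0)-p_-(0)=\tfrac12\,\mathbb E(1-V_J)\ge\Pr[J\ge2K].
\end{equation}
With probability at least $\frac12$ we have $Mt_0/4\ge\omega$. For such $M$, we can write $J$ as a sum of $\ell_2$ independent symmetric Poisson differences $Y$ of variance $v=2\omega/\ell_2\ge1$, plus an independent symmetric remainder. Since $\mathbb EY^4=3v^2+v\le4v^2$, the Paley--Zygmund inequality gives $\Pr[Y\ge\sqrt v/2]\ge9/128>e^{-3}$. Also $\ell_2\sqrt v/2\ge2K$. Hence
\begin{equation}
p_+(0)-p_-(0)\ge\tfrac14e^{-3\ell_2}\ge\tfrac14\sqrt\eps>2\eps,
\end{equation}
and the protocol distinguishes $\rho_+$ from $\rho_-$ with probability at least $2/3$.

{\it The noisy states are close.} Given $\tau$, the channel maps $P_t$ to $P_{t+\tau}$ and gives the last bit the probabilities $(1\pm e^{-\tau})/2$. Let $\pi_0$ be the density of $\tau$, and let $\pi_1(\tau)=e^{-\tau}\pi_0(\tau)$. Then
\begin{equation}
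\|{\cal D}(\rho_+)-{\cal D}(\rho_-)\|_1\le\tfrac12\big(\|\nu*\pi_0\|+\|\nu*\pi_1\|\big).
\end{equation}
Each $\pi_i$ is a $K$-fold convolution of a function whose distributional derivative has total variation $2/s$. The measure $\nu$ is the $K$th derivative of
\begin{equation}
U(t)=\int_{t'\le t}\frac{(t-t')^{K-1}}{(K-1)!}\,d\nu(t').
\end{equation}
Because the moments of $\nu$ vanish, $U$ is supported on $[0,t_0]$, and so $\int|U|\le4t_0^K/K!$. Moving one derivative onto each convolution factor gives
\begin{equation}
\|\nu*\pi_i\|\le\frac{4}{K!}\Big(\frac{2t_0}s\Big)^K\le4\Big(\frac{2et_0}{Ks}\Big)^K=4e^{-K}.
\end{equation}
The trace distance between the two $N$-copy states is therefore at most $2Ne^{-K}$. It must be at least $1/3$, so $N\ge e^K/6$.
\end{proof}

Even an ideal detector needs $\Omega(\eps^{-2})$ shots, which covers the case $\gamma<5\ell$. So for $6\le\ell\le cn$ and $\gamma\le n/4$, the worst-case cost of correction without entangling gates is $\exp\Theta(\sqrt{\gamma\ell}+\ell)$.

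\section{Measuring $\Gamma$}

Theorem \ref{universal} includes its own calibration. As stressed in \cite{Geller20}, calibration with an imperfect state measures a transition matrix $T$ rather than $\Gamma$. Our estimator does not amplify the difference. Suppose the calibration state has $n$-qubit infidelity $\eta<\frac12$. After the full twirl $T=\Gamma\Sigma$, where $\Sigma$ is convolution with the symmetrized diagonal of that state. These matrices commute, and $\|\Sigma-I\|\le2\eta$ on bounded functions. Using $T$ in (\ref{gUniversal}) multiplies $\Gamma^{\sf T}g$, which is bounded by $1+\eps$, by $\Sigma^{-1}$. The added bias is therefore at most
\begin{equation}
(1+\eps)\,\frac{2\eta}{1-2\eta},
\end{equation}
whatever the value of $\gamma$.

Removing this bias requires independent knowledge of the preparation \cite{Geller21,Lin}. Single-qubit experiments cannot supply all of it, because a depolarizing channel can be moved from the preparation to the detector without changing their statistics.

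Theorem \ref{local} assumes that the rates are known. Suppose estimates $\hat r_a$ are used instead, and let $\xi=\sum_a\max|r_a-\hat r_a|$. For state-independent rates the generators commute, and the added bias is at most $(1+\eps)(e^{2\xi}-1)$. For nonnegative state-dependent rates, Duhamel's formula gives $\|e^L-e^{\hat L}\|\le2\xi$. The added bias is then at most $2\xi\max|g|$, so $\xi=O(\eps/\sqrt N)$ suffices.

\section{Rigorous error correction for graph states}

The fidelity of a cluster state is used to certify multipartite entanglement \cite{Gong}. It can be estimated by measuring random stabilizers and correcting each one \cite{Bravyi,Martiel}. A typical stabilizer has weight proportional to $n$, so this costs $e^{\Theta(n)}$ shots at a fixed readout error rate. Lemma \ref{phase} avoids that cost.

\begin{thm}[Graph-state fidelity]
\label{graph}
Let $|\Psi\rangle$ be the graph state of a graph of maximum degree $d$, and let the detector be as in Theorem \ref{local}. For any $\rho$, the fidelity $\langle\Psi|\rho|\Psi\rangle$ can be estimated to within $\eps$, with probability at least $1-\delta$, from
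\begin{equation}
N=\left\lceil\exp\big(Cn^{1/3}\ell^{2/3}+C\ell\big)\ln(2/\delta)\right\rceil
\end{equation}
shots in random single-qubit Pauli bases. The constant $C$ depends only on $\kappa$ and $d$.
\end{thm}

\begin{proof}
Let $W_a$ be the stabilizer generators. Their supports $A_a$ have size at most $d+1$, and each qubit lies in at most $d+1$ of them. The operator $H=\sum_a(I-W_a)/2$ has nonnegative integer spectrum, and its kernel is spanned by $|\Psi\rangle$. With $W_B=\prod_{a\in B}W_a$,
\begin{equation}
e^{i\theta H}=\big(e^{i\theta/2}\cos\tfrac\theta2\big)^n\sum_B\big(-i\tan\tfrac\theta2\big)^{|B|}\,W_B .
\label{stabilizerSum}
\end{equation}
Choose the bases $b\in\{X,Y,Z\}^n$ uniformly. For a Pauli operator $P=\pm\bigotimes_jP_j$ with support $S$, let $\hat P=\pm3^{|S|}\chi_S$ if $b_j=P_j$ for all $j\in S$, and $\hat P=0$ otherwise. This is the classical shadow estimator \cite{HKP}, whose mean over $b$ and the ideal outcome is $\Tr(\rho P)$. Let $f_{b,\theta}$ be (\ref{stabilizerSum}) with $\hat W_B$ in place of $W_B$. Then $u_\theta=e^{-L}f_{b,\theta}$ has mean $\Tr(\rho e^{i\theta H})$ over $b$ and the noisy outcome.

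The weights $w(B)=(-i\tan\frac\theta2)^{|B|}\hat W_B$ factorize over disjoint supports. On a complex disk $|\theta|<\theta_*$ they satisfy $|w(B)|_\kappa\le z^{|B|}$, where $z=(3e^\kappa)^{d+1}\tan(\theta_*/2)$. Fix $\theta_*\le1$ so that $(d+1)e^{d+1}z\le e^{-10\kappa}/40$. Lemma \ref{cluster} then gives $f_{b,\theta}=e^{F^\theta}$, with
\begin{equation}
F^\theta=n\ln\big(e^{i\theta/2}\cos\tfrac\theta2\big)+\sum_{\cal C}c_{\cal C}\prod_{B\in\cal C}w(B).
\end{equation}
The term for $\cal C$ depends only on the bits in $A_{\cal C}$. By (\ref{algebra}) and (\ref{clusterBound}), $\|F^\theta\|_\kappa\le e^{-10\kappa}/40$ and $\max|F^\theta|=O(n)$. The series converges uniformly, so $F^\theta$ is analytic. Moreover $F^0=0$, and $F^{-\theta}=\overline{F^\theta}$ for real $\theta$.

The Schwarz argument of Lemma \ref{phase}, applied to $F^\theta$, gives ${\rm Re}\,F^\theta=O(n\theta^2)$. The lemma itself, with $G\le\kappa n/2$, then gives $\max|u_\theta|\le\exp O(n\theta^2)$ for real $|\theta|<\theta_*$. Use the estimator (\ref{estimator}) with $\theta_0=\frac12\theta_*\min\{1,(\ell/n)^{1/3}\}$. Applying (\ref{arc}) to each eigenvalue of $H$ bounds the bias by $\eps/2$, and $\ln\max|g|=O(n^{1/3}\ell^{2/3}+\ell)$. Hoeffding's inequality finishes the proof.
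\end{proof}

\section{Conclusion}

Rigorous correction of outcome probabilities does not require a diagonal POVM, an invertible $\Gamma$, or exponentially many shots. At fixed accuracy there are two regimes:
\begin{enumerate}
\item Local errors, classical or coherent, cost $\exp\Theta(G^{1/3})$ shots in the worst case.
\item Arbitrary errors with $\gamma\le n/4$ cost $\exp\Theta(\gamma^{1/2})$ shots in the worst case.
\end{enumerate}
These are statements about scaling. The constants in our proofs are large, and we have run no experiments or simulations, so we do not claim an advantage at present device sizes. It remains open whether state-dependent rates need the weak-noise condition (\ref{weak}), and whether Theorem \ref{universal} needs the idle qubit.

Several of our tools are borrowed. The restriction to a short arc of the unit circle comes from \cite{PSW,DOS}, and (\ref{arc}) is a Carleman formula \cite{Aizenberg}. The shrinking norm in Lemma \ref{phase} is the device of the abstract Cauchy--Kovalevskaya theorem \cite{Nirenberg}. Approximations of AND with controlled degree and Fourier weight are studied in \cite{BMTW,HV}, and the Chebyshev expansion of exponentials behind Theorem \ref{lower} in \cite{AA}. What is new, to our knowledge, is the subexponential correction of correlated and arbitrary detectors, the matching lower bound for arbitrary detectors, and the fidelity protocol.

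\begin{thebibliography}{99}
\bibitem{Geller20} M. R. Geller, Quantum Sci. Technol. {\bf 5}, 03LT01 (2020).
\bibitem{MZO} F. B. Maciejewski, Z. Zimbor\'as, and M. Oszmaniec, Quantum {\bf 4}, 257 (2020).
\bibitem{Geller21} M. R. Geller, Phys. Rev. Lett. {\bf 127}, 090502 (2021).
\bibitem{Bravyi} S. Bravyi, S. Sheldon, A. Kandala, D. C. McKay, and J. M. Gambetta, Phys. Rev. A {\bf 103}, 042605 (2021).
\bibitem{Nation} P. D. Nation, H. Kang, N. Sundaresan, and J. M. Gambetta, PRX Quantum {\bf 2}, 040326 (2021).
\bibitem{Guo} Y. Guo and S. Yang, arXiv:2606.25974.
\bibitem{TREX} E. van den Berg, Z. K. Minev, and K. Temme, Phys. Rev. A {\bf 105}, 032620 (2022).
\bibitem{Smith} A. W. R. Smith, K. E. Khosla, C. N. Self, and M. S. Kim, Sci. Adv. {\bf 7}, eabi8009 (2021).
\bibitem{Tang} S. Tang, C. Zheng, and K. Wang, arXiv:2206.13743.
\bibitem{Lee} S. Lee, L. Jiang, and K. Sharma, arXiv:2609.35648.
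\bibitem{Martiel} S. Martiel {\it et al.}, arXiv:2607.25941.
\bibitem{DRWY} Z. Dvir, A. Rao, A. Wigderson, and A. Yehudayoff, Restriction access, in Proc. ITCS (2012).
\bibitem{PSW} Y. Polyanskiy, A. T. Suresh, and Y. Wu, arXiv:1702.05574.
\bibitem{DOS} A. De, R. O'Donnell, and R. A. Servedio, arXiv:1703.01474.
\bibitem{OS} R. O'Donnell and S. Sharma, arXiv:2510.00230.
\bibitem{FO} S. T. Flammia and R. O'Donnell, Quantum {\bf 5}, 549 (2021).
\bibitem{Emerson} J. Emerson {\it et al.}, Science {\bf 317}, 1893 (2007).
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491 (1986).
\bibitem{FV} S. Friedli and Y. Velenik, {\it Statistical Mechanics of Lattice Systems} (Cambridge University Press, 2017).
\bibitem{Barvinok} A. Barvinok, {\it Combinatorics and Complexity of Partition Functions} (Springer, 2016).
\bibitem{KLS} J. Kahn, N. Linial, and A. Samorodnitsky, Combinatorica {\bf 16}, 465 (1996).
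\bibitem{BCWZ} H. Buhrman, R. Cleve, R. de Wolf, and C. Zalka, Bounds for small-error and zero-error quantum algorithms, in Proc. FOCS (1999).
\bibitem{Sherstov} A. A. Sherstov, Algorithmic polynomials, in Proc. STOC (2018).
\bibitem{Lin} J. Lin, J. J. Wallman, I. Hincks, and R. Laflamme, Phys. Rev. Research {\bf 3}, 033285 (2021).
\bibitem{Gong} M. Gong {\it et al.}, Phys. Rev. Lett. {\bf 122}, 110501 (2019).
\bibitem{HKP} H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. {\bf 16}, 1050 (2020).
\bibitem{Aizenberg} L. Aizenberg, {\it Carleman's Formulas in Complex Analysis} (Kluwer, 1993).
\bibitem{Nirenberg} L. Nirenberg, J. Differential Geom. {\bf 6}, 561 (1972).
\bibitem{BMTW} A. Bogdanov, N. S. Mande, J. Thaler, and C. Williamson, arXiv:1906.00326.
\bibitem{HV} X. Huang and E. Viola, Approximate degree-weight and indistinguishability, ECCC report (2019).
\bibitem{AA} A. Aggarwal and J. Alman, Optimal-degree polynomial approximations for exponentials and Gaussian kernel density estimation, in Proc. CCC (2022).
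\end{thebibliography}

\end{document}
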